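\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ima}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short convergence proof for ParaOpt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
ParaOpt is a two-level, time parallel method for optimality systems. For linear diffusive problems discretized by implicit Euler, Gander, Kwok and Salomon bounded its convergence factor independently of the number of sub-intervals. We give a short and elementary proof of their theorem. A telescoping sum replaces the winding number argument, and a single factorization replaces the technical estimates on the coefficients. The constants improve as well: convergence is guaranteed for $\alpha\ge0.12\,\Delta t$ instead of $\alpha>0.4544\,\Delta t$, where $\alpha$ is the regularization parameter and $\Delta t$ the coarse time step. An explicit example shows that $0.12$ cannot be replaced by $0.04$.
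\end{abstract}

\maketitle

\section{Introduction}

When an evolution problem is solved on more processors than its spatial discretization can keep busy, further speedup must come from the time direction; see \cite{G15} for a survey of the available methods. Among the best understood is Parareal \cite{LMT}. For diffusive problems and implicit Euler, it contracts on arbitrarily long time intervals, with a factor of at most $0.2984\ldots$ \cite{GV,MSS}.

In optimal control, the forward problem is coupled to a backward one. The ParaOpt algorithm of Gander, Kwok and Salomon \cite{GKS} carries the Parareal idea over to the coupled system. Their main theorem\footnote{Results in \cite{GKS} are quoted with the numbering of the arXiv version.} \cite[Theorem 4]{GKS} concerns the spectral radius $\rho(\sigma)$ of the iteration on a mode $\dot y=\sigma y+c$ with $\sigma<0$. It states that
\begin{equation}\label{eq:old}
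\sup_{\sigma<0}\rho(\sigma)\le\frac{0.79\,\Delta t}{\alpha+\sqrt{\alpha\Delta t}}+0.3,
\end{equation}
and that the method converges if $\alpha>0.4544\,\Delta t$. The proof locates the spectrum by the argument principle and estimates an isolated eigenvalue by solving a quadratic. It also needs an inequality between the coefficients, whose verification takes a lemma and an appendix, and a further lemma that uses the mean value theorem and two numerically computed maxima.

The theory has since been extended in several directions. Bouillon, Samaey and Meerbergen \cite{BSM} treat tracking objectives and general propagators. For the terminal cost considered here, their bound is the larger of the Parareal factor and an implicitly defined root, which would still have to be estimated to reach \eqref{eq:old}. Kwok, Salomon and Tognon \cite{KST} use operator norms to show that, under auxiliary order conditions, the convergence rate has the order of the underlying Runge--Kutta method. Preconditioners for the coarse system are developed in \cite{BSM,BBSM}. We know of no derivation of \eqref{eq:old} other than the original one.

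Here we prove \eqref{eq:old}, with $0.325$ in place of $0.79$, from two observations. First, any eigenvalue larger in modulus than the Parareal factor is real, because otherwise the two sides of the characteristic equation would have incompatible imaginary parts. Second, the error in the coefficient that couples state and adjoint is controlled by the \emph{same} Parareal factor, so it needs no separate analysis. No result of \cite{GKS} is assumed. We do follow that paper in the reduction to a scalar equation, the change of variable in Lemma~\ref{lem:char}, the reduction of Lemma~\ref{lem:theta} to one variable, and the final maximization over $\sigma$. The conclusion of Lemma~\ref{lem:real} is also contained in \cite{GKS}; our contribution there is the proof, which rests on Fej\'er's classical formula for a sum of sines of odd multiples of an angle.

Section~\ref{sec:method} recalls the algorithm, and Section~\ref{sec:proof} contains the convergence proof. Section~\ref{sec:example} tests the new constants on an example that can be solved by hand, and Section~\ref{sec:concl} concludes. One elementary inequality is verified in the appendix.

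\section{ParaOpt: a two-grid iteration for the optimality system}\label{sec:method}

Let $A$ be a real symmetric matrix with negative eigenvalues, and let $\alpha>0$. The control problem is to minimize
\[
J(c)=\frac12\|y(T)-y_{target}\|^2+\frac\alpha2\int_0^T\|c(t)\|^2\,dt
\]
subject to $\dot y=Ay+c$ and $y(0)=y_{init}$. Its optimality system is
\[
\dot y=Ay-\lambda/\alpha,\qquad \dot\lambda=-A\lambda,\qquad y(0)=y_{init},\qquad\lambda(T)=y(T)-y_{target}.
\]
Split $[0,T]$ into $L\ge1$ sub-intervals of length $\Delta T$, and collect the values of $y$ and $\lambda$ at the times $\ell\Delta T$ in the vector $X=(Y_0,\dots,Y_L,\Lambda_1,\dots,\Lambda_L)$. After discretization with a time step $\tau$, the matching conditions between sub-intervals form a linear system $A_\tau X=b$. Given a fine step $\delta t$ and a coarse step $\Delta t$ with
\[
0<\delta t\le\Delta t\le\Delta T,
\]
ParaOpt solves the fine system by the iteration
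\begin{equation}\label{eq:iter}
X^{k+1}=X^k+A_{\Delta t}^{-1}\bigl(b-A_{\delta t}X^k\bigr).
\end{equation}
It converges for every initial guess if $I-A_{\Delta t}^{-1}A_{\delta t}$ has spectral radius less than one. This matrix is zero when $\delta t=\Delta t$, so in the proofs we assume $\delta t<\Delta t$.

\section{Convergence for implicit Euler in the diffusive case}\label{sec:proof}

\subsection{Discrete formulation}
Diagonalizing $A$ decouples the iteration into scalar problems, one for each eigenvalue $\sigma=-s<0$. As in \cite{GKS}, we discretize with implicit Euler and then optimize, which gives
\[
y_{n+1}=\frac{y_n+\tau c_{n+1}}{1+s\tau},\qquad
\lambda_n=\frac{\lambda_{n+1}}{1+s\tau},\qquad \alpha c_{n+1}=-\lambda_n .
\]
Across one sub-interval, summing a geometric series yields $\Lambda_{\ell-1}=\beta_\tau\Lambda_\ell$ and $Y_\ell=\beta_\tau Y_{\ell-1}-\gamma_\tau\Lambda_\ell/\alpha$, where
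\begin{equation}\label{eq:coeff}
\beta_\tau=(1+s\tau)^{-\Delta T/\tau},\qquad \gamma_\tau=\frac{1-\beta_\tau^2}{s(2+s\tau)} .
\end{equation}
Only these formulas are used below, so $\Delta T/\tau$ need not be an integer. For $p,r\in\C$, let $M(p,r)$ be the matrix that maps $X\in\C^{2L+1}$ to the vector with components
\begin{equation}\label{eq:M}
Y_0,\qquad
\Bigl(Y_\ell-pY_{\ell-1}+\frac r\alpha\Lambda_\ell\Bigr)_{\ell=1}^{L},\qquad
\bigl(\Lambda_\ell-p\Lambda_{\ell+1}\bigr)_{\ell=1}^{L-1},\qquad
\Lambda_L-Y_L .
\end{equation}
Then $A_\tau=M(\beta_\tau,\gamma_\tau)$ and $b=(y_{init},0,\dots,0,-y_{target})$. We write $\rho(\sigma)$ for the spectral radius of $E:=I-A_{\Delta t}^{-1}A_{\delta t}$, and abbreviate
\begin{gather*}
\beta=\beta_{\Delta t},\qquad \gamma=\gamma_{\Delta t},\qquad
\varepsilon=\beta-\beta_{\delta t},\qquad d=\gamma_{\delta t}-\gamma,\\
q=s(2+s\Delta t)=\frac{1-\beta^2}{\gamma},\qquad \theta=\frac{\varepsilon}{1-\beta}.
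\end{gather*}
The number $\theta$ is the Parareal convergence factor of \cite{GV}.

By concavity of the logarithm, $\ln(1+s\tau)/\tau$ decreases strictly in $\tau$ from its limit $s$ at $\tau=0$. Hence $\beta_\tau$ is strictly increasing, and by \eqref{eq:coeff} $\gamma_\tau$ is strictly decreasing. This gives
\begin{equation}\label{eq:signs}
e^{-s\Delta T}<\beta_{\delta t}<\beta\le\frac1{1+s\Delta T},\qquad \gamma,\ \varepsilon,\ d,\ \theta>0 .
\end{equation}

\subsection{Eigenvalue problem}
The spectrum of $E$ is governed by the polynomial
\[
S(p):=1+p^2+\dots+p^{2L-2}.
\]

\begin{lemma}\label{lem:char}
The matrix $A_{\Delta t}$ is invertible, and $\mu\ne0$ is an eigenvalue of $E$ if and only if
\begin{equation}\label{eq:char}
\Bigl(\gamma+\frac d\mu\Bigr)S(a)=-\alpha,\qquad\text{where }\ a:=\beta-\frac\varepsilon\mu .
\end{equation}
\end{lemma}

\begin{proof}
The first $2L$ equations of $M(p,r)X=0$ determine $X$ from $\Lambda_L$. They give $\Lambda_\ell=p^{L-\ell}\Lambda_L$ and
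\[
Y_L=-\frac r\alpha\sum_{\ell=1}^Lp^{L-\ell}\Lambda_\ell=-\frac r\alpha S(p)\Lambda_L .
\]
By the last equation, $M(p,r)$ is therefore singular exactly when $rS(p)=-\alpha$. This does not happen for $(p,r)=(\beta,\gamma)$. Since $M$ is affine in $(p,r)$, we have
\[
A_{\Delta t}(I-\mu^{-1}E)=A_{\Delta t}-\mu^{-1}(A_{\Delta t}-A_{\delta t})=M(a,\gamma+d/\mu),
\]
which proves the second claim.
\end{proof}

\subsection{Characterization of the large eigenvalues}
If $|\mu|>\theta$, then $|a|<\beta+\varepsilon/\theta=1$. The next lemma thus covers every eigenvalue that exceeds the Parareal factor in modulus.

\begin{lemma}\label{lem:real}
Let $\mu\neq0$ be an eigenvalue of $E$ with $|a|\le1$. Then $\mu$ is real and negative, and
\begin{equation}\label{eq:mubound}
(1+\alpha q)(|\mu|-\theta)<\frac d\gamma-\theta .
\end{equation}
\end{lemma}

\begin{proof}
The identity $\sin\phi\,\sin(2k-1)\phi=\sin^2k\phi-\sin^2(k-1)\phi$, applied to $a=|a|e^{i\phi}$, gives
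\[
\Ima a\cdot\Ima a^{2k-1}=(\Ima a^k)^2-|a|^2(\Ima a^{k-1})^2\ge(\Ima a^k)^2-(\Ima a^{k-1})^2 .
\]
Summing over $k=1,\dots,L$, we obtain\footnote{In classical language, $a+a^3+\dots+a^{2L-1}$ is typically real in the sense of Rogosinski \cite{R}. On the unit circle, \eqref{eq:fejer} carries the information that \cite{GKS} obtains by following $\arg S(e^{i\phi})$.}
\begin{equation}\label{eq:fejer}
\Ima a\cdot\Ima\bigl(aS(a)\bigr)\ge(\Ima a^L)^2\ge0 .
\end{equation}
On the other hand, \eqref{eq:char} shows that $\gamma\mu+d\ne0$ and $aS(a)=-\alpha(\beta\mu-\varepsilon)/(\gamma\mu+d)$. Hence
\[
\Ima a=\frac{\varepsilon}{|\mu|^2}\Ima\mu,\qquad
\Ima\bigl(aS(a)\bigr)=-\frac{\alpha(\beta d+\gamma\varepsilon)}{|\gamma\mu+d|^2}\Ima\mu .
\]
The product of these two numbers is negative unless $\Ima\mu=0$, so $\mu$ is real.

Now $S(a)\ge1$, and \eqref{eq:char} reads $d=-\mu\,(\gamma+\alpha/S(a))$. Thus $\mu<0$ and $\beta<a\le1$. Since $(1-a^2)S(a)=1-a^{2L}<1$, we have
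\[
\frac1{S(a)}>1-a^2\ge(1+\beta)(1-a)=(1-\beta^2)\Bigl(1-\frac\theta{|\mu|}\Bigr).
\]
It follows that $d>\gamma|\mu|+\alpha(1-\beta^2)(|\mu|-\theta)$. Dividing by $\gamma$ and subtracting $\theta$ gives \eqref{eq:mubound}.
\end{proof}

\subsection{Spectral radius estimate}
The only numerical input we need is the familiar bound on the Parareal factor \cite{GV,MSS}. Its short proof is included in the appendix.

\begin{lemma}\label{lem:theta}
We have $\theta<0.3$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $L\ge1$ and $0<\delta t\le\Delta t\le\Delta T$. Then
\begin{equation}\label{eq:new}
\sup_{\sigma<0}\rho(\sigma)\le\frac{0.325\,\Delta t}{\alpha+\sqrt{\alpha\Delta t}}+0.3 .
\end{equation}
In particular, \eqref{eq:old} holds, and the iteration \eqref{eq:iter} converges whenever $\alpha\ge0.12\,\Delta t$.
\end{theorem}

\begin{proof}
By \eqref{eq:coeff}, the ratio of the two coupling coefficients factors as
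\begin{equation}\label{eq:factor}
1+\frac d\gamma=\frac{\gamma_{\delta t}}{\gamma}
=\underbrace{\frac{1-\beta_{\delta t}}{1-\beta}}_{=\,1+\theta}\cdot
\underbrace{\frac{1+\beta_{\delta t}}{1+\beta}}_{\le\,1}\cdot
\frac{2+s\Delta t}{2+s\delta t}
\le(1+\theta)\Bigl(1+\frac{s\Delta t}2\Bigr).
\end{equation}
In other words, $d/\gamma-\theta\le(1+\theta)s\Delta t/2$. Each eigenvalue of $E$ satisfies either $|\mu|\le\theta$ or \eqref{eq:mubound}, so
\begin{equation}\label{eq:mode}
\rho(\sigma)\le\theta+(1+\theta)\,\frac{s\Delta t/2}{1+\alpha q} .
\end{equation}
By the inequality of arithmetic and geometric means,
\[
\frac{1+\alpha q}{s}=2\alpha+\frac1s+\alpha s\Delta t\ge2\bigl(\alpha+\sqrt{\alpha\Delta t}\bigr).
\]
Inserting this and $\theta<0.3$ into \eqref{eq:mode} proves \eqref{eq:new}, since $1.3/4=0.325$. Finally, if $\alpha\ge0.12\,\Delta t$, then $\alpha+\sqrt{\alpha\Delta t}>0.466\,\Delta t$, and $0.325/0.466<0.7$.
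\end{proof}

\noindent\emph{Remarks.}
\begin{enumerate}
\item (Weak scalability) The right-hand side of \eqref{eq:new} involves neither $L$, nor $\Delta T$, nor $\delta t$. The conclusions on scalability drawn in \cite{GKS} therefore hold under the weaker condition $\alpha\ge0.12\,\Delta t$.

\item (Why fewer estimates are needed) In \cite{GKS}, the ratio $d/\gamma$ is bounded by a multiple of $s\Delta t$ alone. Inequality \eqref{eq:mubound} shows that a bound on $d/\gamma-\theta$ is enough, and \eqref{eq:factor} supplies one at once. Moreover, we never have to decide whether an eigenvalue with $|a|\le1$ exists, or which of $\theta$ and $d/\gamma$ is larger. The latter comparison is the purpose of Lemma~2 and the appendix of \cite{GKS}.

\item (Location of the spectrum) Although Theorem~\ref{thm:main} does not need them, Theorems 1 and 3 of \cite{GKS} also follow from Lemma~\ref{lem:real}. For $\mu\neq0$, the condition $|a|>1$ describes the disc
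\[
\Bigl|\mu+\frac{\beta\varepsilon}{1-\beta^2}\Bigr|<\frac{\varepsilon}{1-\beta^2}.
\]
Any eigenvalue outside this disc is negative, so $t=1/|\mu|$ solves $(dt-\gamma)S(\beta+\varepsilon t)=\alpha$. The left-hand side is strictly increasing in $t$ wherever it is positive. There is hence at most one such eigenvalue, and rearranging \eqref{eq:mubound} bounds it by
\[
|\mu|<\frac{d+\alpha\varepsilon(1+\beta)}{\gamma+\alpha(1-\beta^2)} .
\]
\end{enumerate}

\section{An explicit example}\label{sec:example}

To see how much the short proof gives away, take $L=1$. Then $S\equiv1$, and by Lemma~\ref{lem:char} we have $\rho(\sigma)=d/(\alpha+\gamma)$. Fix $\alpha$ and $\Delta t$, choose $s=1/\sqrt{\alpha\Delta t}$, and let $\Delta T\to\infty$ and $\delta t\to0$. Then $\gamma\to1/q$ and $\gamma_{\delta t}\to1/(2s)$, so
\[
\rho(\sigma)\longrightarrow\frac{s\Delta t/2}{1+\alpha q}=\frac{0.25\,\Delta t}{\alpha+\sqrt{\alpha\Delta t}} .
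\]
Since $\alpha/\Delta t$ may be arbitrarily small, the constant $0.325$ in \eqref{eq:new} cannot be replaced by any number below $0.25$. Furthermore, the limit exceeds one when
\[
\alpha<\frac{3-2\sqrt2}{4}\,\Delta t\approx0.0429\,\Delta t .
\]
In this range, there are therefore grids and values of $\sigma$ for which ParaOpt diverges.

\section{Conclusions}\label{sec:concl}

For linear diffusive problems and implicit Euler, the convergence theorem for ParaOpt follows from the characteristic equation, the sign condition \eqref{eq:fejer}, the factorization \eqref{eq:factor} and the classical Parareal constant. The resulting estimate \eqref{eq:mode} displays the convergence factor as that of Parareal plus one explicit term due to the coupling with the adjoint. The optimal threshold for $\alpha/\Delta t$ that guarantees convergence on all grids lies between $0.042$ and $0.12$; we have not determined its exact value.

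\appendix
\section{Proof of Lemma \ref{lem:theta}}

Put $z=s\Delta T>0$. By \eqref{eq:signs},
\[
\theta=\frac{1-\beta_{\delta t}}{1-\beta}-1\le\frac{(1-e^{-z})(1+z)}{z}-1=\frac{1-(1+z)e^{-z}}{z}=:h(z).
\]
The function $h$ is positive and tends to zero at $0$ and at $\infty$, so it attains its maximum at a critical point $z_*$. Since $(zh(z))'=ze^{-z}$, we have $h(z_*)=z_*e^{-z_*}$, which is equivalent to
\[
\frac{e^{z_*}-1-z_*}{z_*^2}=1 .
\]
The function $(e^z-1-z)/z^2$ is increasing for $z>0$, because its Taylor coefficients are positive. At $z=\ln6=1.7917\ldots$ it is less than one, because $\ln6+(\ln6)^2>5$. Hence $z_*>\ln6$. As $ze^{-z}$ decreases for $z>1$, we conclude that
\[
\theta\le z_*e^{-z_*}<\frac{\ln6}{6}<0.3 . \qquad\qed
\]

\end{document}
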